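\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\H{\mathscr{H}}
\def\W{\mathbb{W}}
\def\bB{\mathbb{B}}
\def\cA{\mathscr{A}}
\def\cC{\mathscr{C}}
\def\cD{\mathscr{D}}
\def\cF{\mathscr{F}}
\def\cG{\mathscr{G}}
\def\cK{\mathscr{K}}
\def\cS{\mathscr{S}}
\def\cT{\mathscr{T}}
\def\1{\mathbf{1}}
\def\sm{\setminus}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Self-Similarity in Square Mean Characterizes Rectifiable Measures}
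\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Azzam, David and Toro compared the blow-ups of a doubling measure at nearby scales, and deduced rectifiability from Dini conditions on the resulting Wasserstein distances. We prove that, for an arbitrary Radon measure on $\R^n$, these distances are square integrable against $dr/r$ at almost every point if and only if the measure is the sum of an atomic measure and of $d$-rectifiable measures, $1\le d\le n$. Rotations are allowed in the comparison, there is no logarithmic weight, and no doubling or density condition is assumed. The exponent $2$ can be neither raised nor lowered.

\medskip\noindent
Key words. Rectifiability, Self-similarity, Tangent measures, Square functions, Wasserstein distance
\end{abstract}

\tableofcontents

\section{Introduction}\label{S1}
\subsection{Statement of Results}

A rectifiable measure looks almost the same at two small comparable scales around a typical point. The purpose of this paper is to find the exact rate at which this must happen, and to show that this rate characterizes rectifiability. The criterion only compares the measure with itself, so it mentions neither planes nor a dimension. The problem comes from the work of Azzam, David and Toro \cite{ADT2}, whose notation we largely keep.

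Let $\mu$ be a Radon measure on $\R^n$, with support $\Sigma$. Balls are open, and $\bB=B(0,1)$. For a ball $B$, let $\Lip_1(B)$ be the set of $1$-Lipschitz functions on $\R^n$ that vanish outside $B$. For a signed measure $\tau$ put
\begin{equation}\label{norm}
\|\tau\|_B=\sup_{\psi\in\Lip_1(B)}\Big|\int\psi\,d\tau\Big|,\qquad \|\tau\|_R=\|\tau\|_{B(0,R)},
\end{equation}
and write $\W_1(\mu,\nu)=\|\mu-\nu\|_{\bB}$. The blow-ups of $\mu$ at $x\in\Sigma$ are
$$
\mu^{x,r}(A)=\mu(x+rA),\qquad \mu_0^{x,r}=\frac{\mu^{x,r}}{\mu(B(x,r))}.
$$
Let $\cG$ be the group of similarities of $\R^n$, let $\lambda(G)$ be the ratio of $G\in\cG$, and let $G_\sharp\mu$ be the image of $\mu$ under $G$. We fix $1<\lambda_1\le\lambda_2<\infty$ and set
$$
\cC(x)=\big\{G\in\cG\,;\ G(x)=x \text{ and } \lambda_1\le\lambda(G)^{-1}\le\lambda_2\big\}.
$$

\begin{definition}
For $x\in\Sigma$, $r>0$ and $\lambda>1$, set
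\begin{align*}
\Delta_\lambda(x,r)&=\W_1\big(\mu_0^{x,\lambda r},\mu_0^{x,r}\big),\\
\alpha_\cD(x,r)&=\inf\big\{\Delta_\lambda(x,r)\,;\ \lambda_1\le\lambda\le\lambda_2\big\},\\
\alpha_\cG(x,r)&=\inf\big\{\W_1\big(U_\sharp\mu_0^{x,\lambda r},\mu_0^{x,r}\big)\,;\ \lambda_1\le\lambda\le\lambda_2,\ U\in O(n)\big\},\\
\gamma(x,r)&=\frac{1}{r\,\mu(B(x,r))}\inf\big\{\|c\,G_\sharp\mu-\mu\|_{B(x,r)}\,;\ c>0,\ G\in\cC(x)\big\}.
\end{align*}
\end{definition}

The numbers $\alpha_\cD$ and $\alpha_\cG$ are those of \cite{ADT2}. The number $\gamma$ is $\alpha_\cG$ with a free normalizing constant. Taking $G(z)=x+\lambda^{-1}U(z-x)$ and $c=\mu(B(x,r))/\mu(B(x,\lambda r))$, we see that
\begin{equation}\label{chain}
\gamma\le\alpha_\cG\le\alpha_\cD\le\Delta_{\lambda_1}\le 2 .
\end{equation}
Also $\gamma\le1$ (let $c\to0$). These functions are Borel, since the infima can be restricted to countable sets. We write $\gamma_\mu$ when the measure has to be specified.

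Let $\cA_d$ be the set of measures $c\H^d|_L$, where $c\ge0$ and $L$ is an affine $d$-plane. Let $\cF_d$ consist of those with $c>0$ and $0\in L$, and let $\cF=\bigcup_{d=0}^n\cF_d$ be the set of \emph{flat} measures. As usual, $\Tan(\mu,x)$ is the set of nonzero weak limits of sequences $b_k\mu^{x,r_k}$, with $b_k>0$ and $r_k\to0$. For $d\geq 1$, a measure is \emph{$d$-rectifiable} if it is absolutely continuous with respect to $\H^d$ and is carried by countably many Lipschitz images of $\R^d$.

The main result of \cite{ADT2} (Theorem 1.2 in the arXiv version) concerns doubling measures and the two sets
$$
\Sigma_1=\Big\{x\in\Sigma\,;\int_0^1\alpha_\cD(x,r)\frac{dr}r<\infty\Big\},\quad
\Sigma_2=\Big\{x\in\Sigma\,;\int_0^1\alpha_\cG(x,r)\log\frac1r\,\frac{dr}r<\infty\Big\}.
$$
It splits almost all of $\Sigma_1\cup\Sigma_2$ into atoms and sets $\cS_d$ that are covered by $d$-dimensional Lipschitz graphs, and on which $\mu$ has a single flat tangent measure up to constants. Absolute continuity with respect to $\H^d$ is obtained there on $\Sigma_2$ only, and the authors suggest that the logarithm might be unnecessary. We prove the following.

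\begin{theorem}\label{main}
Let $\mu$ be any Radon measure on $\R^n$, and let $E\subset\Sigma$ be a Borel set. Let $\kappa$ be any one of the functions $\gamma$, $\alpha_\cG$, $\alpha_\cD$, $\Delta_\lambda$, where $1<\lambda_1\le\lambda_2<\infty$ and $\lambda>1$ are arbitrary. The following are equivalent.
\begin{itemize}
\item[(i)] $\displaystyle\int_0^1\kappa(x,r)^2\,\frac{dr}r<\infty$ for $\mu$-almost every $x\in E$.
\item[(ii)] There are disjoint Borel sets $\cS_0,\dots,\cS_n\subset E$, with $\mu(E\sm\bigcup_d\cS_d)=0$, such that $\cS_0$ is the set of atoms of $\mu$ in $E$ and $\mu|_{\cS_d}$ is $d$-rectifiable for $1\le d\le n$.
\end{itemize}
\end{theorem}

By standard properties of rectifiable measures \cite[Chapters 15 and 16]{Ma}, we may remove a $\mu$-null set from $\cS_d$, $d\ge1$, so that two more things hold. First, $\cS_d$ is covered by countably many $d$-dimensional Lipschitz graphs with constants as small as we wish. Second, for each $x\in\cS_d$ there are $\theta(x)\in(0,\infty)$ and a vector space $V_x$ such that
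\begin{equation}\label{dens}
r^{-d}\mu^{x,r}\to\theta(x)\H^d|_{V_x}\quad\text{weakly as } r\to0 .
\end{equation}
By \eqref{chain}, $E=\Sigma_1\cup\Sigma_2$ satisfies (i) with $\kappa=\gamma$. Thus Theorem \ref{main} contains the decomposition of \cite{ADT2}. (For a doubling measure, atoms are automatically isolated in $\Sigma$ \cite[Lemma 2.3]{ADT1}.) It removes the logarithm and the doubling assumption, replaces the first power by the square, gives absolute continuity on the whole set, and adds the converse.

Let us compare this with the known square function criteria. Most of them use the distance to planes, for instance through the following version of the numbers of Tolsa \cite{To1}:
\begin{equation}\label{alpha}
\alpha_d(x,r)=\frac1{r\,\mu(B(x,r))}\inf_{\nu\in\cA_d}\|\mu-\nu\|_{B(x,r)}\le1 .
\end{equation}
Tolsa \cite{To2} proved that $\int_0^1\alpha_d(x,r)^2\,dr/r<\infty$ almost everywhere when $\mu$ is $d$-rectifiable. After results in \cite{ADT1} and \cite{Or}, Azzam, Tolsa and Toro \cite{ATT} proved the converse for pointwise doubling measures. They also showed that it fails without doubling, which makes the absence of such a condition in Theorem \ref{main} somewhat unexpected. D\k{a}browski \cite{Da1,Da2} characterized $d$-rectifiable measures with no doubling condition, using the stronger distance $W_2$ to $d$-planes. Tolsa and Toro \cite{TT} compared the density ratios $r^{-d}\mu(B(x,r))$ at the scales $r$ and $2r$, assuming that the lower and upper $d$-densities are positive and finite; see \cite{Le} for a recent variant under the same assumption.

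None of these results shows that self-similarity controls the distance to planes. The estimate in \cite[Section 8]{ADT2} does so, but it bounds that distance at scale $r$ by $\int_0^{Cr}\alpha_\cG(x,t)\,dt/t$. Even combined with \cite{ATT}, it says nothing unless the Dini integral converges.

The proof that (i) implies (ii) has two steps. The first one produces the doubling property. Set
\begin{equation}\label{Sigma0}
\Sigma_0=\Big\{x\in\Sigma\,;\ \lim_{r\to0}\int_r^{2r}\gamma(x,t)\frac{dt}t=0\Big\}.
\end{equation}

\begin{theorem}\label{tan}
Let $\mu$ be a Radon measure on $\R^n$. For $\mu$-almost every $x\in\Sigma_0$ there is an integer $d=d(x)\in[0,n]$ such that
\begin{equation}\label{tanflat}
\emptyset\ne\Tan(\mu,x)\subset\cF_d\quad\text{and}\quad\lim_{r\to0}\frac{\mu(B(x,2r))}{\mu(B(x,r))}=2^d .
\end{equation}
\end{theorem}

For doubling measures, the flatness of tangent measures is due to \cite{ADT2}. The second step, which is the main one, passes from self-similarity to flatness with no loss.

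\begin{theorem}\label{Lp}
Let $\mu$ be a Radon measure on $\R^n$ and let $1\le p<\infty$. For $\mu$-almost every $x$ such that $\int_0^1\gamma(x,r)^p\,dr/r<\infty$, \eqref{tanflat} holds, and either $x$ is an atom of $\mu$, or $d(x)\ge1$ and
$$
\int_0^1\alpha_{d(x)}(x,r)^p\,\frac{dr}r<\infty .
$$
\end{theorem}

With $p=2$ this allows us to apply \cite{ATT}. The idea is to use the approximate symmetries at many points of one scale, instead of those at one point and many scales. Contractions with different fixed points generate translations (Section \ref{S2}). This gives Theorem \ref{tan} (Section \ref{S3}), and also a Liouville theorem for the linearized problem, from which we get a linear stability estimate (Section \ref{S4}). That estimate needs an error term for the mass that lies away from the good set. We sum this term over all scales in Section \ref{S5}. In Section \ref{S6} we prove that (ii) implies (i). Section \ref{S7} shows that the exponent is the right one.

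\begin{theorem}\label{sharp}
\begin{itemize}
\item[(1)] There is a doubling measure on $\R^2$ such that $\int_0^1\Delta_\lambda(x,r)^p\,dr/r<\infty$ for all $x\in\Sigma$, $\lambda>1$ and $p>2$, but which vanishes on every one-dimensional Lipschitz graph and satisfies $\Tan(\mu,x)=\cF_1$ almost everywhere.
\item[(2)] There is an absolutely continuous doubling measure on $\R$ such that, for every $p<2$, $\int_0^1\gamma(x,r)^p\,dr/r=\infty$ almost everywhere.
\end{itemize}
\end{theorem}

So for $p>2$ even the weaker conclusions of \cite{ADT2} fail, while the set $\Sigma_1\cup\Sigma_2$ can be negligible for a rectifiable doubling measure.

\subsection{Acknowledgement of Sources}

The one deep result that we use is the theorem of \cite{ATT}, stated below as Theorem \ref{ATT}. Lemma \ref{flat} is essentially Section 4 of \cite{ADT2}, with a different proof; see also \cite{Ma2}, where tangent measures are identified with Haar measures. Lemma \ref{conn} is an instance of the connectedness argument of Preiss \cite{Pr}. In Section \ref{S4}, dividing by the excess and passing to a linear problem is De Giorgi's classical scheme, and the gain from contractions in the norm \eqref{norm} goes back to Hutchinson \cite{Hu}. The Calder\'on--Zygmund reduction in Section \ref{S6} follows \cite{TT} and \cite{To2}. The examples are Riesz products \cite{Zy}, and the first one is a version of the flat snowflakes discussed in \cite{ADT2} and \cite{ATT}.

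\section{Two contractions generate a translation}\label{S2}

We shall often use the identity
\begin{equation}\label{scale}
\|G_\sharp\tau\|_B=\lambda(G)\,\|\tau\|_{G^{-1}(B)}\quad\text{for } G\in\cG,
\end{equation}
and the fact that $\sigma_k\to\sigma$ weakly if and only if $\|\sigma_k-\sigma\|_R\to0$ for all $R$ \cite[Lemma 14.13]{Ma}. A \emph{contraction} is a $G\in\cG$ with $\lambda(G)<1$.

\begin{lemma}\label{lim}
Suppose that $\sigma_k\to\sigma\ne0$ weakly, that $G_k\to G$ in $\cG$, and that $c_k>0$ are such that $\|c_k(G_k)_\sharp\sigma_k-\sigma_k\|_R\to0$ for all $R$. Then $c_k$ tends to some $c\in(0,\infty)$, and $c\,G_\sharp\sigma=\sigma$.
\end{lemma}

\begin{proof}
The measures $(G_k)_\sharp\sigma_k$ converge weakly to $G_\sharp\sigma$. Take a compactly supported Lipschitz function $\psi\ge0$ with positive integral for both $\sigma$ and $G_\sharp\sigma$. Then $c_k\to\int\psi\,d\sigma/\int\psi\,dG_\sharp\sigma$, and we can pass to the limit.
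\end{proof}

\begin{lemma}\label{trans}
If a closed subgroup of $\cG$ contains contractions with fixed points $y$ and $y'$, then it contains the translation by $y-y'$.
\end{lemma}

\begin{proof}
Write the contractions as $G(z)=y+sU(z-y)$ and $G'(z)=y'+s'U'(z-y')$, with $U,U'\in O(n)$, and let $\beta=\log s/\log s'>0$. The triples
$$
\big(\beta m-\lfloor\beta m\rfloor,\ U^m,\ (U')^{\lfloor\beta m\rfloor}\big),\qquad m\ge1,
$$
lie in a compact set. Choose a convergent subsequence $\{m_i\}$ with $m_{i+1}-m_i\to\infty$, and put $p_i=m_{i+1}-m_i$ and $q_i=\lfloor\beta m_{i+1}\rfloor-\lfloor\beta m_i\rfloor$. Then $U^{p_i}\to I$, $(U')^{q_i}\to I$, and $s^{p_i}(s')^{-q_i}=(s')^{\beta p_i-q_i}\to1$. Hence
$$
G^{p_i}(G')^{-q_i}(z)=y+s^{p_i}U^{p_i}(y'-y)+s^{p_i}(s')^{-q_i}U^{p_i}(U')^{-q_i}(z-y')
$$
tends to $z+y-y'$.
\end{proof}

\begin{lemma}\label{flat}
Let $\sigma\ne0$ be a Radon measure. Suppose that each $y\in\supp\sigma$ is the fixed point of a contraction $G$ such that $c\,G_\sharp\sigma=\sigma$ for some $c>0$. Then $\sigma\in\cA_d$ for some $d$.
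\end{lemma}

\begin{proof}
We may assume that $0\in\supp\sigma$. Let $\cK$ be the group of all $G\in\cG$ such that $c(G)G_\sharp\sigma=\sigma$ for some $c(G)>0$. By Lemma \ref{lim}, $\cK$ is closed and $c$ is a continuous homomorphism. Let $W$ be the closed group of vectors $v$ such that the translation $t_v$ lies in $\cK$. Lemma \ref{trans} gives $\supp\sigma\subset W$. The opposite inclusion holds because $\cK$ preserves $\supp\sigma$.

Let $G_0\in\cK$ be a contraction that fixes $0$. Near the origin, the closed subgroup $W$ of $\R^n$ coincides with a vector space $V$. Since $G_0(W)=W$, we get $G_0(V)=V$. For $v\in W$ we have $G_0^mv\in V$ for $m$ large, so $W=V$. Finally
$$
c(t_v)=c(G_0^mt_vG_0^{-m})=c(t_{G_0^mv})\to1 .
$$
Thus $\sigma$ is a translation invariant measure on $V$.
\end{proof}

\section{Self-similarity forces the doubling property}\label{S3}

Here we prove Theorem \ref{tan}. Call $x\in E$ a \emph{density point} of $E$ if $\mu(B(x,r)\sm E)/\mu(B(x,r))\to0$ as $r\to0$. Almost every point of a Borel set is a density point \cite[Corollary 2.14]{Ma}. Suppose that $x$ is one, that $\sigma_k=b_k\mu^{x,r_k}$ converges to $\sigma$, and set $E_k=r_k^{-1}(E-x)$. Then $\sigma_k(B(0,R)\sm E_k)\to0$ for each $R$, so
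\begin{equation}\label{denspt}
\liminf_{k\to\infty}\sigma_k(E_k\cap B(y,\rho))\ge\sigma(B(y,\rho))>0\quad\text{for } y\in\supp\sigma,\ \rho>0 .
\end{equation}
Note also that $\gamma_{\sigma_k}(y,t)=\gamma_\mu(x+r_ky,r_kt)$.

\begin{lemma}
For $\mu$-almost every $x\in\Sigma_0$, $\emptyset\ne\Tan(\mu,x)\subset\cF$.
\end{lemma}

\begin{proof}
Tangent measures exist almost everywhere \cite{Pr}; we recall why. For $\mu$-almost every $x$ we have $\liminf_{r\to0}r^{-n}\mu(B(x,r))>0$, so $\phi(r)=r^{-n-1}\mu(B(x,r))$ tends to $\infty$. Choose $r_k\in[1/k,1]$ with $2\phi(r_k)\ge\sup_{[1/k,1]}\phi$. Then $r_k\to0$, and $\mu_0^{x,r_k}(B(0,t))\le2t^{n+1}$ for $1\le t\le1/r_k$. A subsequence of $\mu_0^{x,r_k}$ therefore has a nonzero weak limit.

By Egorov's theorem, almost all of $\Sigma_0$ is covered by countably many compact sets $E$ on which the convergence in \eqref{Sigma0} is uniform. Let $x$ be a density point of such an $E$, let $\sigma=\lim\sigma_k\in\Tan(\mu,x)$, and let $y\in\supp\sigma\cup\{0\}$. By \eqref{denspt}, or because $0\in E_k$, there are points $y_k\in E_k$ that tend to $y$.

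For each fixed $R$, the uniform convergence gives $t_k\in[R,2R]$ with $\gamma_{\sigma_k}(y_k,t_k)\to0$. Since $t_k\sigma_k(B(y_k,t_k))$ is bounded,
$$
\inf\big\{\|c\,G_\sharp\sigma_k-\sigma_k\|_{B(y_k,R)}\,;\ c>0,\ G\in\cC(y_k)\big\}\to0 .
$$
A diagonal argument yields $c_k>0$ and $G_k\in\cC(y_k)$ such that $\|c_k(G_k)_\sharp\sigma_k-\sigma_k\|_R\to0$ for all $R$. Along a subsequence $G_k\to G\in\cC(y)$, and $c\,G_\sharp\sigma=\sigma$ by Lemma \ref{lim}.

By Lemma \ref{flat}, $\sigma=c_0\H^d|_L$ for some affine plane $L$. The contraction that we found for $y=0$ maps $L$ onto itself, so its fixed point $0$ lies in $L$.
\end{proof}

\begin{lemma}\label{conn}
If $\emptyset\ne\Tan(\mu,x)\subset\cF$, then \eqref{tanflat} holds for some $d$.
\end{lemma}

\begin{proof}
Put $D(r)=\mu(B(x,2r))/\mu(B(x,r))$. Suppose that $b_k\mu^{x,r_k}\to\sigma\in\cF_d$. Then the monotone functions $t\mapsto b_k\mu(B(x,tr_k))$ converge pointwise to the continuous function $\sigma(\bB)t^d$, and so
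\begin{equation}\label{ratio}
D(tr_k)\to2^d\quad\text{locally uniformly in } t\in(0,\infty).
\end{equation}
Fix one such sequence. Suppose that, for some $\eta\in(0,1/2)$, $|D(s)-2^d|>\eta$ for arbitrarily small $s$. Set
$$
s_k=\sup\big\{s\le r_k\,;\ |D(s)-2^d|>\eta\big\}>0 .
$$
By \eqref{ratio}, $s_k/r_k\to0$. Since $D\le2^n+1$ on $(s_k,r_k]$, a subsequence of $\mu_0^{x,2s_k}$ converges to a tangent measure, which lies in some $\cF_{d'}$. Along this subsequence, $D(ts_k)\to2^{d'}$ locally uniformly. Taking $t=2$ gives $|2^{d'}-2^d|\le\eta$, so $d'=d$. Taking $t\in[1/2,1]$ now contradicts the definition of $s_k$.

Hence $D(r)\to2^d$, and by \eqref{ratio} every tangent measure has dimension $d$.
\end{proof}

Theorem \ref{tan} follows from these two lemmas.

\section{Almost self-similar measures are almost flat}\label{S4}

Throughout this section $V$ is a vector space of dimension $d\in[1,n]$, and $\nu=\H^d|_V$. Our goal is the following linear stability estimate, which is most convenient in sequential form.

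\begin{proposition}\label{rigid}
Let $\mu_k$ be Radon measures that converge weakly to a positive multiple of $\nu$, and let $\eps_k>0$. Assume the following.
\begin{itemize}
\item[(a)] For each $y\in V$ there are $y_k\to y$, $c_k>0$ and $G_k\in\cC(y_k)$ such that
$$\|c_k(G_k)_\sharp\mu_k-\mu_k\|_R=o(\eps_k)\quad\text{for every } R.$$
\item[(b)] $\mu_k(Z)=o(\eps_k)$ for each compact set $Z\subset\R^n\sm V$.
\end{itemize}
Then $\inf_{\nu'\in\cA_d}\|\mu_k-\nu'\|_1=o(\eps_k)$.
\end{proposition}

Condition (b) cannot be dropped when $d<n$. The measures $\eta\,\dist(z,V)^{\eta+d-n}dz$ tend to a multiple of $\nu$ as $\eta\to0$. They are exactly homogeneous about every point of $V$, but they do not lie in $\cA_d$.

We first parametrize $\cA_d$ near $\nu$. Consider the finite dimensional space of pairs $\xi=(b,A)$, where $b\in\R$ and $A:V\to V^\perp$ is affine, with any norm. Define a measure $\nu_\xi$ and a distribution $T_\xi$ by
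$$
\int\psi\,d\nu_\xi=(1+b)\int_V\psi(u+A(u))\,d\nu(u),\qquad T_\xi(\psi)=\int_V(b\psi+A\cdot\nabla\psi)\,d\nu .
$$
Let $\cT$ be the vector space of all the $T_\xi$.

\begin{lemma}\label{param}
\begin{itemize}
\item[(1)] $\|\nu_\xi-\nu_{\xi'}\|_R\le C_R|\xi-\xi'|$ for $|\xi|,|\xi'|\le1$.
\item[(2)] The linear map $\xi\mapsto T_\xi$ is injective. If $a_k\to0$ and $\xi_k/a_k\to\xi$, then $(\nu_{\xi_k}-\nu)/a_k\to T_\xi$ as distributions.
\item[(3)] If $\nu_k\in\cA_d$ and $\|\nu_k-\nu\|_{1/2}\to0$, then for $k$ large $\nu_k=\nu_{\xi_k}$, with $|\xi_k|\le C\|\nu_k-\nu\|_{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is immediate from the definition. For $\psi\in C_c^\infty$, Taylor's formula gives
\begin{equation}\label{taylor}
\int\psi\,d(\nu_\xi-\nu)=T_\xi(\psi)+O_\psi(|\xi|^2).
\end{equation}
A test function can have any prescribed values and normal derivatives in $C_c^\infty(V\cap B(0,1/2))$. So $T_\xi$ vanishes on $B(0,1/2)$ only when $\xi=0$. This proves (2). It also gives finitely many $\psi_i\in C_c^\infty(B(0,1/2))$ such that $|\xi|\le C\max_i|T_\xi(\psi_i)|$ for all $\xi$.

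For (3), write $\nu_k=c_k\H^d|_{L_k}$. Testing against small bumps, we see that each point of $V\cap B(0,1/2)$ is a limit of points of $L_k$. Hence $L_k\to V$, then $c_k\to1$, and so $\nu_k=\nu_{\xi_k}$ with $\xi_k\to0$. The estimate follows from \eqref{taylor}, applied to the $\psi_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
We may assume that $\mu_k\to\nu$. Put $a_k=\inf_{\nu'\in\cA_d}\|\mu_k-\nu'\|_1$, so that $a_k\to0$. If the conclusion fails, we pass to a subsequence on which $a_k/\eps_k$ is bounded below. Then (a) and (b) hold with $a_k>0$ in place of $\eps_k$.

Choose $\nu_k\in\cA_d$ with $\|\mu_k-\nu_k\|_1\le2a_k$. By Lemma \ref{param}(3), there are isometries $J_k\to I$ and constants $e_k\to1$ such that $e_k(J_k)_\sharp\nu_k=\nu$. We replace $\mu_k$ by $e_k(J_k)_\sharp\mu_k$, and keep the numbers $a_k$. This preserves the weak convergence, (a) and (b). For $k$ large we now have
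\begin{equation}\label{setup}
\|\mu_k-\nu\|_{1/2}\le3a_k\quad\text{and}\quad\inf_{\nu'\in\cA_d}\|\mu_k-\nu'\|_2\ge a_k/2 .
\end{equation}

Given $y\in V$, take $c_k$ and $G_k$ from (a), and write $\Theta_k\tau=c_k(G_k)_\sharp\tau$. Every subsequence has a further subsequence along which $G_k\to G\in\cC(y)$. By Lemma \ref{lim}, $c_k$ then tends to a constant $c$ with $c\,G_\sharp\nu=\nu$, that is,
\begin{equation}\label{limsym}
G(V)=V\quad\text{and}\quad c_k\to\lambda(G)^d .
\end{equation}
Along such a subsequence, \eqref{scale} and a telescoping sum give
\begin{equation}\label{powers}
\|\Theta_k^m\mu_k-\mu_k\|_R=o(a_k)\quad\text{for all fixed } m\in\mathbb Z \text{ and } R>0 .
\end{equation}

\medskip\noindent\emph{Step 1. Along a subsequence, $\|\mu_k-\nu\|_R=O(a_k)$ for every $R$.}

Take $y=0$ and a subsequence as above. Given $R\geq 1$, choose $m$ so that $G_k^m(B(0,R))\subset B(0,1/2)$ for $k$ large. By \eqref{scale} and \eqref{setup}, $\|\Theta_k^{-m}(\mu_k-\nu)\|_R=O(a_k)$. With \eqref{powers}, this gives $\|\mu_k-\Theta_k^{-m}\nu\|_R=O(a_k)$. In particular $\|\Theta_k^{-m}\nu-\nu\|_{1/2}=O(a_k)$. Since $\Theta_k^{-m}\nu\in\cA_d$, parts (3) and (1) of Lemma \ref{param} improve this to $\|\Theta_k^{-m}\nu-\nu\|_R=O(a_k)$. The claim follows.

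\medskip\noindent\emph{Step 2. Along a subsequence, $\tau_k=(\mu_k-\nu)/a_k$ converges to an element of $\cT$.}

By Step 1 we may assume that $\tau_k$ converges to a distribution $T$ of order at most $1$. By (b), $T$ is supported in $V$. The structure theorem for such distributions \cite[Theorem 2.3.5]{Ho} says that
$$
T(\psi)=\langle f,\psi|_V\rangle+\langle h,(\nabla^\perp\psi)|_V\rangle .
$$
Here $\nabla^\perp\psi$ is the component of $\nabla\psi$ in $V^\perp$, and $f$ and $h$ are uniquely determined distributions on $V$, with values in $\R$ and $V^\perp$. (If $d=n$, then $h=0$.) Thus $T\in\cT$ exactly when $f$ is constant and $h$ is affine.

For $G\in\cG$ with $G(V)=V$, put $G\cdot T=\lambda(G)^dG_\sharp T$. If $DG$ denotes the linear part of $G$, this action is given by
\begin{equation}\label{action}
(f,h)\mapsto\big(f\circ G^{-1},\ DG\,(h\circ G^{-1})\big).
\end{equation}
It preserves the finite dimensional space $\cT$. Therefore
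$$
\cK=\big\{G\in\cG\,;\ G(V)=V\text{ and } G\cdot T-T\in\cT\big\}
$$
is a closed subgroup of $\cG$.

Let $y\in V$, and consider a further subsequence with $G_k\to G\in\cC(y)$. We have
$$
\frac{\Theta_k\nu-\nu}{a_k}=\frac{\Theta_k\mu_k-\mu_k}{a_k}-(\Theta_k\tau_k-\tau_k).
$$
The right side is bounded in each norm $\|\cdot\|_R$. By \eqref{limsym} and \eqref{powers} it converges to $T-G\cdot T$, because $\psi\circ G_k\to\psi\circ G$ in $C^1$ for each test function $\psi$. By Lemma \ref{param}, the limit of the left side lies in $\cT$. So $G\in\cK$.

Thus every point of $V$ is the fixed point of a contraction in $\cK$. By Lemma \ref{trans}, $\cK$ contains all the translations by vectors of $V$. By \eqref{action}, the distributions $\nabla f$ and $\nabla^2h$ on $V$ are then translation invariant, hence constant. So $f$ and $h$ are polynomials of degree at most $1$ and $2$.

Finally, $\cK$ contains a linear contraction $G$. Since $G\cdot T-T\in\cT$, the action of $G$ fixes the linear part of $f$ and the quadratic part of $h$. But by \eqref{action} it multiplies the supremum of the norm of each of them on the unit sphere of $V$ by $\lambda(G)^{-1}>1$. So both vanish, and $T=T_\xi$ for some $\xi$.

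\medskip\noindent\emph{Step 3. Small balls.}

Put $\nu_k'=\nu_{a_k\xi}\in\cA_d$ and $\sigma_k=(\mu_k-\nu_k')/a_k$. By the first two steps and Lemma \ref{param}, $\sigma_k$ is bounded in each norm $\|\cdot\|_R$ and tends to $0$ as a distribution. Let $M=\sup_k\|\sigma_k\|_4$. We claim that
\begin{equation}\label{small}
\limsup_{k\to\infty}\|\sigma_k\|_{B(y,3\delta)}\le M(4\lambda_2\delta)^{d+1}\quad\text{for } y\in V\cap B(0,3),\ 0<\delta<1/4 .
\end{equation}
Pass to a subsequence that realizes the upper limit and along which the maps $G_k$ associated with $y$ converge to $G$. Choose $m\ge0$ such that $4\delta\le\lambda(G)^m\le4\lambda_2\delta$. Then
\begin{equation}\label{ident}
\frac{\Theta_k^m\nu_k'-\nu_k'}{a_k}=\frac{\Theta_k^m\mu_k-\mu_k}{a_k}-(\Theta_k^m\sigma_k-\sigma_k).
\end{equation}
The right side is bounded in each norm and tends to $0$ as a distribution. By Lemma \ref{param}(3), $\Theta_k^m\nu_k'=\nu_{\xi_k}$ with $\xi_k=O(a_k)$. By part (2), every limit point $\xi'$ of $\xi_k/a_k$ satisfies $T_{\xi'}=T_\xi$, so $\xi_k/a_k\to\xi$. By part (1), the left side of \eqref{ident} tends to $0$ in each norm. With \eqref{powers} we obtain $\|\Theta_k^m\sigma_k-\sigma_k\|_R\to0$ for all $R$.

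For $k$ large, $G_k^{-m}(B(y,3\delta))\subset B(y,1)\subset B(0,4)$. So \eqref{scale} and \eqref{limsym} give
$$
\|\sigma_k\|_{B(y,3\delta)}\le\big(c_k\lambda(G_k)\big)^mM+o(1)=\lambda(G)^{m(d+1)}M+o(1),
$$
which proves \eqref{small}.

\medskip\noindent\emph{Step 4. Convergence in norm.}

Fix $0<\delta<1/4$. Let $\{z_j\}$ be a maximal $\delta$-separated subset of $V\cap B(0,3)$; it has at most $C\delta^{-d}$ points. Choose $C\delta^{-1}$-Lipschitz functions $\chi_j\ge0$ that vanish outside $B(z_j,3\delta)$, such that $\sum_j\chi_j\le1$, with equality on $\bigcup_jB(z_j,2\delta)$. Let $\phi$ be an even smooth probability density supported in $B(0,\delta)$.

Given $\psi\in\Lip_1(B(0,2))$, set $g=\psi-\phi*\psi$. This function is $2$-Lipschitz, $|g|\le\delta$, and
$$
\psi=\phi*\psi+\sum_jg\chi_j+g\Big(1-\sum_j\chi_j\Big).
$$
We integrate the three terms against $\sigma_k$.

The first one gives at most $2\int_{B(0,2)}|\phi*\sigma_k|\,dz$. This tends to $0$, since $\phi*\sigma_k\to0$ pointwise and boundedly on $B(0,2)$. In the second one, each $g\chi_j$ is $C$-Lipschitz, so we get at most $C\sum_j\|\sigma_k\|_{B(z_j,3\delta)}$. The third one is supported in the compact set $Z=\{z\,;\ |z|\le5/2,\ \dist(z,V)\ge\delta\}$. Since $\nu_k'(Z)=0$ for $k$ large, it gives at most $\delta\mu_k(Z)/a_k$, which tends to $0$ by (b).

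These bounds do not depend on $\psi$. By \eqref{small},
$$
\limsup_{k\to\infty}\|\sigma_k\|_2\le C\delta^{-d}M(4\lambda_2\delta)^{d+1}=C'M\delta .
$$
As $\delta$ is arbitrary, $\|\mu_k-\nu_k'\|_2=o(a_k)$. This contradicts \eqref{setup}.
\end{proof}

\section{Control of the numbers $\alpha_d$ on the good set}\label{S5}

We now prove Theorem \ref{Lp}. By H\"older's inequality, the set where $\int_0^1\gamma(x,r)^p\,dr/r<\infty$ is contained in $\Sigma_0$. By Theorem \ref{tan}, almost all of it is covered by countably many compact sets $E$ with the following properties: \eqref{tanflat} holds at each point of $E$, and for some $N\geq 1$,
\begin{equation}\label{good}
\int_0^1\gamma(y,t)^p\,\frac{dt}t\le N\quad\text{and}\quad\mu(B(y,2r))\le2^{n+1}\mu(B(y,r))\quad\text{for } y\in E,\ r\le\frac1N .
\end{equation}
We fix such a set $E$.

Suppose that $x\in E$, $r_k\to0$, and $\mu_k=\mu_0^{x,r_k}\to\sigma$. Set $E_k=r_k^{-1}(E-x)$. Then
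\begin{equation}\label{limE}
\text{if } z_k\in E_k\text{ and } z_k\to z,\text{ then } z\in\supp\sigma .
\end{equation}
Indeed, for $\rho>0$ and $k$ large, \eqref{good} gives $\mu_k(B(z_k,\rho))\ge c\,\mu_k(B(z_k,|z|+2))\ge c$, where $c>0$ does not depend on $k$.

This settles the case $d(x)=0$. If such an $x$ were the limit of points $x_k\in E\sm\{x\}$, we could take $r_k=|x_k-x|$, and \eqref{limE} would give a tangent measure with a unit vector in its support. So the points of $E$ with $d(x)=0$ are isolated in $E$. There are countably many of them, and hence $\mu$-almost every one is an atom.

For the other points we use the quantity
\begin{equation}\label{omega}
\omega(x,r)=\frac1{\mu(B(x,r))}\int_{B(x,r)}\Big[\1_E(y)\int_r^{2r}\gamma(y,t)\frac{dt}t+\frac{\dist(y,E)}r\Big]d\mu(y).
\end{equation}

\begin{lemma}\label{point}
Let $x$ be a density point of $E$ with $d=d(x)\ge1$. There is an integer $K\ge2$ such that
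$$
\alpha_d(x,r)\le K^{2n+5}\,\omega(x,Kr)\quad\text{for } 0<r<K^{-2}.
$$
\end{lemma}

\begin{proof}
Otherwise, for each $k\ge2$ there is an $r_k<k^{-2}$ such that
$$
\eps_k:=\alpha_d(x,r_k)>k^{2n+5}\,\omega(x,kr_k).
$$
Define $\mu_k$ and $E_k$ as above, and note that $\eps_k=\inf_{\nu'\in\cA_d}\|\mu_k-\nu'\|_1$. By \eqref{good}, for $k$ large, $\mu_k(B(0,t))\le(2t)^{n+1}$ for $1\le t\le4k$. So along a subsequence $\mu_k$ converges to a tangent measure, which is a multiple of $\H^d|_V$ for some vector space $V$. After rescaling, \eqref{omega} gives
\begin{equation}\label{resc}
\int_{B(0,k)}\Big[\1_{E_k}(y)\int_k^{2k}\gamma_{\mu_k}(y,t)\frac{dt}t+\frac{\dist(y,E_k)}k\Big]d\mu_k(y)\le Ck^{-n-4}\eps_k .
\end{equation}

We check the hypotheses of Proposition \ref{rigid}. Let $Z\subset\R^n\sm V$ be compact. By \eqref{limE}, $\dist(Z,E_k)$ is bounded below for $k$ large. Then \eqref{resc} gives $\mu_k(Z)\le C_Zk^{-n-3}\eps_k$, which is (b).

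Next let $y\in V$. By \eqref{denspt}, we can let $\rho_k$ tend to $0$ so slowly that $\mu_k(E_k\cap B(y,\rho_k))\ge1/k$ for $k$ large. By \eqref{resc} and Chebyshev's inequality, there are $y_k\in E_k\cap B(y,\rho_k)$ and $t_k\in[k,2k]$ such that $\gamma_{\mu_k}(y_k,t_k)\le Ck^{-n-3}\eps_k$. Since $t_k\mu_k(B(y_k,t_k))\le Ck^{n+2}$, there are $c_k>0$ and $G_k\in\cC(y_k)$ with
$$
\|c_k(G_k)_\sharp\mu_k-\mu_k\|_{B(y_k,k)}\le Ck^{-1}\eps_k .
$$
This is (a). The proposition now says that $\eps_k=o(\eps_k)$, which is absurd because $\eps_k>0$.
\end{proof}

It remains to sum over the scales. For all $y\in\R^n$ and $r>0$,
\begin{equation}\label{fub}
\int_{\Sigma\cap B(y,r)}\frac{d\mu(x)}{\mu(B(x,r))}\le C_n .
\end{equation}
To see this, split $B(y,r)$ into $C_n$ Borel sets of diameter less than $r$. Each of them is contained in $B(x,r)$ for all of its points $x$, and so contributes at most $1$.

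If $x\in E$ and $y\in B(x,r)$, then $\dist(y,E)<r$. So by Jensen's inequality,
$$
\omega(x,r)^p\le\frac C{\mu(B(x,r))}\int_{B(x,r)}\Big[\1_E(y)\int_r^{2r}\gamma(y,t)^p\frac{dt}t+\frac{\dist(y,E)}r\Big]d\mu(y).
$$
We integrate this, and use Fubini's theorem and \eqref{fub}:
\begin{align*}
\int_E\int_0^{1/2}\omega(x,r)^p\,\frac{dr}r\,d\mu(x)
&\le C\int_E\int_0^1\gamma(y,t)^p\,\frac{dt}t\,d\mu(y)\\
&\quad+C\int_{\{0<\dist(y,E)<1\}}\int_{\dist(y,E)}^\infty\frac{\dist(y,E)}{r^2}\,dr\,d\mu(y)\\
&\le CN\,\mu\big(\{y\,;\ \dist(y,E)<1\}\big)<\infty .
\end{align*}
Hence $\int_0^{1/2}\omega(x,r)^p\,dr/r<\infty$ for almost every $x\in E$. Together with Lemma \ref{point} and the bound $\alpha_d\le1$, this proves Theorem \ref{Lp}.

\medskip
We can now apply the following result.

\begin{theorem}[{\cite[Theorem 1]{ATT}}]\label{ATT}
Let $\mu$ be a Radon measure on $\R^n$, let $0<d\le n$, and let $S$ be a Borel set with $\mu(S)>0$. Suppose that for all $x\in S$,
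$$
\int_0^1\alpha_d(x,r)^2\,\frac{dr}r<\infty\quad\text{and}\quad\limsup_{r\to0}\frac{\mu(B(x,2r))}{\mu(B(x,r))}<\infty .
$$
Then $\mu|_S$ is $d$-rectifiable.
\end{theorem}

\begin{proof}[Proof that (i) implies (ii) in Theorem \ref{main}]
By \eqref{chain} we may assume that $\kappa=\gamma$; when $\kappa=\Delta_\lambda$, we take $\lambda_1=\lambda_2=\lambda$. Let $E$ be the set in Theorem \ref{main}, and let $\cS_0$ be the set of atoms in $E$. For $d\ge1$, let $\cS_d$ be the set of $x\in E$ such that $\mu(B(x,2r))/\mu(B(x,r))\to2^d$ and $\int_0^1\alpha_d(x,r)^2\,dr/r<\infty$. These are disjoint Borel sets. They cover almost all of $E$ by Theorem \ref{Lp}, and $\mu|_{\cS_d}$ is $d$-rectifiable by Theorem \ref{ATT}.
\end{proof}

\section{Rectifiable measures are self-similar in square mean}\label{S6}

In this section we prove that (ii) implies (i). By \eqref{chain} it is enough to treat $\Delta_\lambda$. The number $\Delta_\lambda$ involves the exact mass of two balls, which the $\alpha_d$ do not control in square mean in any evident way, and \cite{TT} is stated for $\lambda=2$ only. We therefore give a direct proof.

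Fix $\lambda>1$ and $d\in\{0,\dots,n\}$; constants may depend on both. For a finite signed measure $\tau$, set
\begin{gather*}
D_{x,r}\tau=r^{-d}\tau^{x,r}-(\lambda r)^{-d}\tau^{x,\lambda r},\qquad
N\tau(x,r)=\|D_{x,r}\tau\|_{\bB}+|D_{x,r}\tau(\bB)|,\\
S\tau(x)=\Big(\int_0^\infty N\tau(x,r)^2\,\frac{dr}r\Big)^{1/2}.
\end{gather*}
The operator $S$ is subadditive and satisfies Minkowski's integral inequality. Since $|\psi|\le1$ for $\psi\in\Lip_1(\bB)$, the identity $\frac ab-\frac{a'}{b'}=\frac{a-a'}b+\frac{a'}{b'}\,\frac{b'-b}b$ gives
\begin{equation}\label{DN}
\Delta_\lambda(x,r)\le\frac{N\mu(x,r)}{r^{-d}\mu(B(x,r))}.
\end{equation}
The statement that we want is local, so we may assume that $\mu$ has compact support.

If $d=0$, then $N\delta_z(x,r)\le2r^{-1}|z-x|\,\1_{\{|z-x|<\lambda r\}}$. So $S\delta_z(x)\le C$ and $S\mu(x)\le C\mu(\R^n)$. By \eqref{DN}, (i) holds at every atom.

From now on $d\ge1$. Let $V$ be a $d$-dimensional vector space, with Lebesgue measure $du$. Let $A:V\to V^\perp$ be $\frac12$-Lipschitz, and put $\Phi(u)=u+A(u)$.

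\begin{proposition}\label{nec}
If $\mu$ is a finite measure with compact support, then $S\mu(\Phi(u))<\infty$ for almost every $u\in V$.
\end{proposition}

This is enough. Indeed, $\mu|_{\cS_d}$ is carried by countably many such graphs and is absolutely continuous with respect to $\H^d$, so $S\mu<\infty$ almost everywhere on $\cS_d$. By \eqref{dens}, at almost every point of $\cS_d$ the denominator in \eqref{DN} is bounded below for $r<1$.

We start with bounded densities, which we study one ray at a time.

\begin{lemma}\label{L2}
Let $f$ be a Borel function on $V$ with $|f|\le1$, which vanishes outside $B(u_0,\ell)$ for some $u_0\in V$. Let $\tau=\Phi_\sharp(f\,du)$. Then for each $K\ge1$,
$$
\int_{V\cap B(u_0,K\ell)}S\tau(\Phi(u))^2\,du\le C_K\ell^d .
$$
\end{lemma}

\begin{proof}
We may assume that $u_0=0$ and $\ell=1$. Since $N\tau(x,r)\le Cr^{-d}$, only the radii $r<1$ matter. Fix $u\in V$ and $x=\Phi(u)$. For $v$ in the unit sphere $\mathbb S$ of $V$ and $s>0$, put
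$$
c(s)=\Phi(u+sv)-\Phi(u),\quad \wt c(s)=\frac{c(\lambda s)}\lambda,\quad g(s)=f(u+sv),\quad\wt g(s)=g(\lambda s).
$$
In polar coordinates, for any bounded Borel function $\psi$,
\begin{equation}\label{polar}
\int\psi\,dD_{x,r}\tau=\int_{\mathbb S}r^{-d}\int_0^\infty\Big[\psi\Big(\frac{c(s)}r\Big)g(s)-\psi\Big(\frac{\wt c(s)}r\Big)\wt g(s)\Big]s^{d-1}ds\,dv .
\end{equation}
Denote the integrand of the outer integral by $I(\psi)$, and set
$$
e(s)=\frac{|c(s)-\wt c(s)|}s,\qquad b(s)=s^{-d}\int_0^s\big(g(t)-\wt g(t)\big)t^{d-1}dt .
$$
Because $A$ is $\frac12$-Lipschitz, we have $|c(s)|\ge s$, $|c'|\le2$, and $\frac12\le\frac d{ds}|c(s)|\le2$ almost everywhere. The same holds for $\wt c$.

Let $\psi\in\Lip_1(\bB)$. Then only $s<r$ contributes to $I(\psi)$. We write the bracket in \eqref{polar} as $[\psi(c/r)-\psi(\wt c/r)]\wt g+\psi(c/r)(g-\wt g)$, and integrate the second term by parts. This gives
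\begin{equation}\label{Ilip}
|I(\psi)|\le2\int_0^r\big(e(s)+|b(s)|\big)\Big(\frac sr\Big)^{d+1}\frac{ds}s .
\end{equation}
For $\psi=\1_\bB$, define $\rho,\wt\rho\le r$ by $|c(\rho)|=|\wt c(\wt\rho)|=r$. Then
$$
\tfrac12|\rho-\wt\rho|\le\big||\wt c(\rho)|-|\wt c(\wt\rho)|\big|=\big||\wt c(\rho)|-|c(\rho)|\big|\le\rho\,e(\rho),
$$
and therefore
\begin{equation}\label{Iind}
|I(\1_\bB)|=r^{-d}\Big|\int_0^\rho g(s)s^{d-1}ds-\int_0^{\wt\rho}\wt g(s)s^{d-1}ds\Big|\le|b(\rho)|+2e(\rho).
\end{equation}
Note that $dr/r\le2\,d\rho/\rho$. We use Hardy's inequality in \eqref{Ilip} and this change of variable in \eqref{Iind}, and obtain
\begin{equation}\label{rays}
\int_0^1N\tau(x,r)^2\,\frac{dr}r\le C\int_{\mathbb S}\int_0^1\big(e(s)^2+b(s)^2\big)\frac{ds}s\,dv .
\end{equation}

Now fix $v$ and let $u$ vary. For $j\in\{1,d\}$ and $h\in L^2(V)$, set
$$
Q^j_sh(u)=\int_0^1\big[h(u+stv)-h(u+\lambda stv)\big]t^{j-1}dt .
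$$
Then $b(s)=Q_s^df(u)$. For $|u|<K$ and $s<1$ we also have $e(s)=|Q_s^1h(u)|$, with $h=\1_{B(0,K+\lambda)}\partial_vA$. The operator $Q_s^j$ is a Fourier multiplier with symbol $\zeta\mapsto m(s\,\zeta\cdot v)$, where
$$
m(a)=\int_0^1\big(e^{iat}-e^{i\lambda at}\big)t^{j-1}dt,\qquad|m(a)|\le C\min\big(|a|,|a|^{-1}\big).
$$
By Plancherel's theorem, $\int_V\int_0^\infty|Q_s^jh(u)|^2\,\frac{ds}s\,du\le C\|h\|_2^2$, uniformly in $v$. The lemma follows by integrating \eqref{rays} over $|u|<K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nec}]
We need two kernel estimates:
\begin{equation}\label{ker}
S\delta_z(x)\le\frac C{|x-z|^d},\qquad S(\delta_z-\delta_{z'})(x)\le\frac{C|z-z'|^{1/2}}{|x-z|^{d+1/2}}\quad\text{if } |z-z'|\le\tfrac12|x-z| .
\end{equation}
The first holds because $N\delta_z(x,r)\le Cr^{-d}\1_{\{\lambda r>|x-z|\}}$. For the second, observe that
$$
N(\delta_z-\delta_{z'})(x,r)\le Cr^{-d-1}|z-z'|\,\1_{\{2\lambda r>|x-z|\}}+Cr^{-d}\1_J(r).
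$$
Here $J$ is the set of $r$ such that $r$ or $\lambda r$ lies between $|x-z|$ and $|x-z'|$. It has length at most $2|z-z'|$, and its points are comparable to $|x-z|$.

We first move $\mu$ to the graph $\Gamma=\Phi(V)$. For $z\notin\Gamma$, let $\bar z$ be its orthogonal projection on $V$, and let $\ell=|z-\Phi(\bar z)|>0$. Let $\phi_z$ be the image under $\Phi$ of the uniform probability on $V\cap B(\bar z,\ell)$. Its support lies in $B(z,3\ell)$, and $|\Phi(u)-z|\ge\max(|u-\bar z|,2\ell/3)$ for all $u\in V$. We claim that
\begin{equation}\label{atom}
\int_VS(\delta_z-\phi_z)(\Phi(u))\,du\le C .
\end{equation}
Where $|u-\bar z|\ge6\ell$, the integrand is at most $C\ell^{1/2}|u-\bar z|^{-d-1/2}$, by \eqref{ker}. Where $|u-\bar z|<6\ell$, we have $S\delta_z(\Phi(u))\le C\ell^{-d}$. The integral of $S\phi_z\circ\Phi$ over this last region is at most $C$, by Lemma \ref{L2} and the Cauchy--Schwarz inequality. This proves \eqref{atom}.

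Set $\mu_1=\mu|_\Gamma+\int_{\R^n\sm\Gamma}\phi_z\,d\mu(z)$. By \eqref{atom}, $S(\mu-\mu_1)\circ\Phi$ is integrable on $V$. It remains to treat $\mu_1=\Phi_\sharp\eta$, where $\eta$ is a finite measure on $V$ with compact support.

Given $t>0$, let $Q$ range over the maximal dyadic cubes of $V$ such that $\eta(Q)>t|Q|$. Then
$$
\eta=f\,du+\sum_Q\eta_Q,\qquad\eta_Q=\eta|_Q-\frac{\eta(Q)}{|Q|}\1_Q\,du,
$$
where $f$ has compact support and $0\le f\le2^dt$. By Lemma \ref{L2}, $S(\Phi_\sharp(f\,du))\circ\Phi$ is finite almost everywhere. Let $Q^*$ be the ball of $V$ with the same center $u_Q$ as $Q$ and with radius $5\diam Q$. By \eqref{ker},
$$
\int_{V\sm Q^*}S(\Phi_\sharp\eta_Q)(\Phi(u))\,du\le C\eta(Q)\int_{V\sm Q^*}\frac{(\diam Q)^{1/2}}{|u-u_Q|^{d+1/2}}\,du\le C\eta(Q).
$$
Summing over $Q$, we find that $S\mu_1\circ\Phi<\infty$ almost everywhere outside $\bigcup_QQ^*$. This union has measure at most $C\eta(V)/t$, and we let $t\to\infty$.
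\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{The exponent $2$ cannot be changed}\label{S7}

Both examples in Theorem \ref{sharp} come from one construction. Let $q\ge4$ be an integer and let $\beta\in\{1,i\}$. Let $\{a_j\}_{j\ge1}$ decrease to $0$, with $a_1\le1/2$ and $a_j\le2a_{j+1}$. Set $P_0=1$ and
$$
P_j(t)=\prod_{l=1}^j\big(1+\beta a_l\cos(q^lt)\big),\qquad F(t)=\lim_{j\to\infty}\int_0^tP_j(s)\,ds .
$$
For $0\le j<J$ we have
$$
\frac{P_J}{P_j}-1=\sum_{l=j+1}^J\beta a_l\cos(q^lt)\,\frac{P_{l-1}}{P_j}.
$$
The $l$-th term is a trigonometric polynomial. Its frequencies have modulus at least $q^l/2$, and the moduli of its coefficients add up to at most $a_l(3/2)^{l-j-1}$. So its integral over any interval is at most $4a_l(3/2)^{l-j-1}q^{-l}$ in modulus. It follows that the limit defining $F$ is uniform, that $|F(t)-t|\le Ca_1$, and that
\begin{equation}\label{tail}
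\Big|\int_s^t\Big(\frac{P_J}{P_j}-1\Big)\Big|\le Ca_{j+1}q^{-j-1}\quad\text{for all } s,t\in\R .
\end{equation}

Next, $|P_{j-1}'/P_{j-1}|\le\sum_{l<j}2a_lq^l\le8a_jq^{j-1}$. Fix $x\in\R$, $j\geq 1$ and $L\ge1$. On $[x-Lq^{-j},x+Lq^{-j}]$ we get $|P_{j-1}/P_{j-1}(x)-1|\le C_La_j/q$, and the function $P_j/P_{j-1}(x)$ has supremum and total variation at most $C_L$. We integrate $P_J=P_j\cdot(P_J/P_j)$ by parts, use \eqref{tail}, and let $J\to\infty$. For $s$ and $t$ in this interval, the result is
\begin{equation}\label{fine}
\Big|\frac{F(t)-F(s)}{P_{j-1}(x)}-\int_s^t\big(1+\beta a_j\cos(q^jw)\big)dw\Big|\le C_La_jq^{-j-1},
\end{equation}
where $C_L$ depends only on $L$. In particular,
\begin{equation}\label{rough}
\big|F(t)-F(s)-P_{j-1}(x)(t-s)\big|\le C_La_jq^{-j}|P_{j-1}(x)| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Take $\beta=i$, $q=4$, and $a_j=\eps j^{-1/2}$ with $\eps$ small. Let $\mu=F_\sharp(dt)$, a measure on $\mathbb C=\R^2$. Fix $x\in\R$ and put $\rho_j=4^{-j}|P_{j-1}(x)|$, so that $\rho_j/4\le\rho_{j+1}\le\rho_j/2$. If $\eps$ is small enough, then \eqref{rough} and the bound $|F(t)-t|\le C\eps$ show that, for $j\geq 1$,
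$$
|F(t)-F(x)|\ge\rho_j/8\quad\text{whenever } |t-x|\ge4^{-j-1}.
$$

Let $\lambda>1$. There is therefore an $L=L(\lambda)\geq 2\lambda$ such that, for $j\geq j_0(\lambda)$ and $\rho_{j+1}\le r\le\rho_j$, the set $F^{-1}(B(F(x),\lambda r))$ lies in $[x-L4^{-j},x+L4^{-j}]$. On this interval $F$ is within $Ca_jr$ of the affine map $t\mapsto F(x)+P_{j-1}(x)(t-x)$, by \eqref{rough}. Hence, for $r\le r'\le\lambda r$ and uniformly in $x$,
\begin{equation}\label{snow}
\mu(B(F(x),r'))=\frac{(2+O(a_j))\,r'}{|P_{j-1}(x)|},\qquad
\W_1\Big(\mu_0^{F(x),r'},\tfrac12\H^1|_{P_{j-1}(x)\R}\Big)\le Ca_j .
\end{equation}
This gives the doubling property for small radii. It holds for the other radii because $F(t)-t$ is bounded and uniformly continuous. We also get $\Delta_\lambda(F(x),r)\le Ca_j$, so for $p>2$,
$$
\int_0^1\Delta_\lambda(F(x),r)^p\,\frac{dr}r\le C+C\sum_ja_j^p<\infty .
$$

The argument of $P_j(x)$ is $\sum_{l\le j}\arctan(a_l\cos(4^lx))$, which differs from $\sum_{l\le j}a_l\cos(4^lx)$ by a bounded amount. Since $\sum a_l^2=\infty$, the partial sums of this lacunary series are unbounded for almost every $x$ \cite[Chapter V, \S6]{Zy}. Their increments tend to $0$, so every line through the origin is a limit of lines $P_j(x)\R$. By \eqref{snow}, which holds for every $\lambda$, we get $\Tan(\mu,F(x))=\cF_1$ for these $x$.

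Finally, let $\Gamma$ be a one-dimensional Lipschitz graph. By \eqref{denspt}, the tangent measures at a density point of $\Gamma$ are supported in a cone that omits some direction. So $\mu(\Gamma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Take $\beta=1$ and $a_j=\frac12(j+2)^{-1/2}/\log(j+2)$, and let $\mu=dF$, a positive periodic measure on $\R$. By Parseval's identity, $\int_0^{2\pi}P_j^2=2\pi\prod_{l\le j}(1+a_l^2/2)$. This is bounded, so $\mu$ is absolutely continuous. It is doubling by \eqref{rough} and periodicity.

By compactness, there is a $c_0>0$ such that $\|(\cos(t+\theta)-b)\,dt\|_{(-1,1)}\ge c_0$ for all real $\theta$ and $b$. Integrating by parts and using \eqref{fine} with $L=1$, we find that for every $b\geq 0$,
$$
\|\mu-b\,dt\|_{B(x,q^{-j})}\ge(c_0-C/q)\,a_jq^{-2j}P_{j-1}(x).
$$
Fix $q$ so large that $C/q\le c_0/2$. Since $\mu(B(x,2q^{-j}))\le Cq^{-j}P_{j-1}(x)$, we get $\alpha_1(x,r)\ge c\,a_j$ for $q^{-j}\le r\le2q^{-j}$. For $p<2$ we have $\sum a_j^p=\infty$, so $\int_0^1\alpha_1(x,r)^p\,dr/r=\infty$ for every $x$.

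As $\mu$ has no atoms, Theorem \ref{Lp} shows that $\int_0^1\gamma(x,r)^p\,dr/r=\infty$ almost everywhere when $1\le p<2$. The case $p<1$ follows because $\gamma\le1$.
\end{proof}

\begin{thebibliography}{ADT2}

\bibitem[ADT1]{ADT1} J. Azzam, G. David and T. Toro, \emph{Wasserstein distance and the rectifiability of doubling measures: part I}, Math. Ann. \textbf{364} (2016), 151--224.

\bibitem[ADT2]{ADT2} J. Azzam, G. David and T. Toro, \emph{Wasserstein distance and the rectifiability of doubling measures: part II}, Math. Z. \textbf{286} (2017); arXiv:1411.2512.

\bibitem[ATT]{ATT} J. Azzam, X. Tolsa and T. Toro, \emph{Characterization of rectifiable measures in terms of $\alpha$-numbers}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1808.07661.

\bibitem[Da1]{Da1} D. D\k{a}browski, \emph{Necessary condition for rectifiability involving Wasserstein distance $W_2$}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1904.11000.

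\bibitem[Da2]{Da2} D. D\k{a}browski, \emph{Sufficient condition for rectifiability involving Wasserstein distance $W_2$}, J. Geom. Anal. \textbf{31} (2021); arXiv:1904.11004.

\bibitem[Ho]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem[Hu]{Hu} J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem[Le]{Le} T. M. Le, \emph{Square functions and rectifiability under monotone transformations of the density}, arXiv:2608.30166.

\bibitem[Ma1]{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[Ma2]{Ma2} P. Mattila, \emph{Measures with unique tangent measures in metric groups}, Math. Scand. \textbf{97} (2005), 298--308.

\bibitem[Or]{Or} T. Orponen, \emph{Absolute continuity and $\alpha$-numbers on the real line}, Anal. PDE \textbf{12} (2019), 969--996.

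\bibitem[Pr]{Pr} D. Preiss, \emph{Geometry of measures in $\R^n$: distribution, rectifiability, and densities}, Ann. of Math. \textbf{125} (1987), 537--643.

\bibitem[To1]{To1} X. Tolsa, \emph{Uniform rectifiability, Calder\'on--Zygmund operators with odd kernel, and quasiorthogonality}, Proc. London Math. Soc. \textbf{98} (2009), 393--426.

\bibitem[To2]{To2} X. Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: part I}, Calc. Var. Partial Differential Equations \textbf{54} (2015); arXiv:1501.01569.

\bibitem[TT]{TT} X. Tolsa and T. Toro, \emph{Rectifiability via a square function and Preiss' theorem}, Int. Math. Res. Not. (2015); arXiv:1402.2799.

\bibitem[Zy]{Zy} A. Zygmund, \emph{Trigonometric series}, Vol. I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
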